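\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathscr{A}}

\begin{document}

\begin{center}
{\Large\bf Dimension-free estimates for Riesz transforms\\[2pt]
of higher-order Schr\"odinger type operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Let $L=L_0+V$ on $\R^N$, where $L_0$ is an elliptic operator of order $2m$ in divergence form with bounded measurable Hermitian coefficients and $V$ is a signed, strongly subcritical potential. We prove that $\nabla^mL^{-1/2}$ is bounded on $L^q$ for $q$ in an interval $[q_0,2]$, where neither $q_0<2$ nor the operator norm depends on $N$. The holomorphic functional calculus of $L$ has dimension-free bounds as well. For form bounded potentials we prove the reverse inequality and give a necessary and sufficient condition for boundedness on some $L^q$ with $q>2$. As an application, we answer a question of Deng, Ding and Yao on the exponent $2N/(N+2m)$.

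\tableofcontents

\section{Introduction}

Let $m,N\ge1$ and $H=-\Delta$ on $\R^N$. We write $\nabla^jf$ for the tensor of all $N^j$ partial derivatives of order $j$ and give it the Euclidean norm, so that $\|\nabla^jf\|_2=\|H^{j/2}f\|_2$. Let $L_0$ be the operator of order $2m$ defined by the form
\[
\Q_0(f,g)=\int_{\R^N}a(x)\nabla^mf\cdot\overline{\nabla^mg}\,dx,\qquad f,g\in W^{m,2}(\R^N),
\]
where $a(x)$ is a measurable Hermitian matrix acting on $m$-tensors. We assume that, for some $0<\rho\le\Lambda$,
\begin{equation}\label{ell}
\|a(x)\|_{\rm op}\le\Lambda\ \ \text{a.e.},\qquad \Q_0(f,f)\ge\rho\|\nabla^mf\|_2^2 .
\end{equation}
Let $V=V_+-V_-\in L^1_{\rm loc}(\R^N)$ be real and strongly subcritical. This means that, for some $\mu\in[0,1)$,
\begin{equation}\label{sub}
\int V_-|f|^2\le\mu\Big(\Q_0(f,f)+\int V_+|f|^2\Big)
\end{equation}
on $D(\Q)=\{f\in W^{m,2}:\int V_+|f|^2<\infty\}$. The form $\Q(f,g)=\Q_0(f,g)+\int Vf\bar g$ is closed on this domain and defines a nonnegative injective self-adjoint operator $L=L_0+V$. We denote the class of these operators by $\A_m(\rho,\Lambda,\mu)$. The union over all parameters is the class $\A_m$ of Deng, Ding and Yao \cite{DDY}.

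The Riesz transform $\nabla^mL^{-1/2}$ is bounded on $L^2$. For $m\ge2$ it was shown in \cite{DDY} to be bounded on $L^q$ when $\frac{2N}{N+2m}\vee1<q\le2$. The case $V=0$ is treated in \cite{Au,BK}. By the examples of Davies \cite{D97}, the lower exponent cannot be improved over the whole of $\A_m$. The proofs use Sobolev embedding and Calder\'on--Zygmund theory. Consequently the interval shrinks to $\{2\}$ as $N\to\infty$, and the bounds depend on the doubling constant $2^N$.

Much more is known for second order operators. Stein \cite{St83} proved that the $L^q$ norm of $\nabla H^{-1/2}$ is bounded independently of $N$. For Schr\"odinger operators with certain nonnegative potentials see \cite{DV,UZ}. For complex coefficients, Carbonaro and Dragi\v cevi\'c \cite{CD} obtained dimension-free bilinear embeddings, and B\"ohnlein and Egert \cite{BE} obtained dimension-free ranges of exponents for the gradient of the semigroup. For $-\Delta+V$ with $N\ge3$, the work of Liskevich, Sobol and Vogt \cite{LSV} and of Assaad \cite{As} gives the range
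\begin{equation}\label{assaad}
\frac12\le\frac1q<\frac12+\frac1N+\frac{\sqrt{1-\mu}}2\Big(1-\frac2N\Big),
\end{equation}
which does not degenerate as $N\to\infty$. The proof of \eqref{assaad}, like the Bellman function method, relies on the $L^p$ contractivity of the semigroup. When $m\ge2$, contractivity fails for every $p\ne2$, even for $(-\Delta)^m$ (see \cite{LM}).

Our main result shows that the theory is nevertheless dimension-free in every order, with no regularity of the coefficients or of the potential.

\begin{thm}\label{T1}
For each $m\ge1$ there is $c_m>0$ with the following property. Let $L\in\A_m(\rho,\Lambda,\mu)$ on $\R^N$ and put
\begin{equation}\label{eps}
\varepsilon=c_m\sqrt{(1-\mu)\rho/\Lambda}.
\end{equation}
Then the following estimates hold, with $C$ depending only on $m,\rho,\Lambda,\mu$.

{\rm(i)} If $\frac12\le\frac1q\le\frac12+\varepsilon$, then
\[
\|\nabla^mL^{-1/2}f\|_q+\||V|^{1/2}L^{-1/2}f\|_q\le C\|f\|_q .
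\]

{\rm(ii)} If $|\frac1p-\frac12|\le\varepsilon$ and $\Phi$ is bounded and holomorphic in the sector $|\arg z|<\pi/3$, then $\|\Phi(L)f\|_p\le C\|\Phi\|_\infty\|f\|_p$. In particular $\sup_{t>0}\|e^{-tL}\|_{p\to p}\le C$.
\end{thm}

If the norm is allowed to depend on $N$, the interval can be enlarged. This gives a higher-order version of \eqref{assaad}.

\begin{thm}\label{T2}
Let $N>2m\ge4$, and let $\varepsilon$ be as in \eqref{eps}.

{\rm(i)} For every $L\in\A_m(\rho,\Lambda,\mu)$, the operator $\nabla^mL^{-1/2}$ is bounded on $L^q$ if
\[
\frac12\le\frac1q<\frac12+\frac mN+\varepsilon\Big(1-\frac{2m}N\Big).
\]

{\rm(ii)} For $0<\mu<1$ there is $L=(-\Delta)^m-\gamma|x|^{-2m}\in\A_m(1,1,\mu)$ such that $\nabla^mL^{-1/2}$ is unbounded on $L^q$ whenever
\[
1>\frac1q\ge\frac12+\frac mN+\frac{\sqrt{1-\mu}}2\Big(1-\frac{2m}N\Big).
\]
\end{thm}

\begin{rem}
(i) Letting $N\to\infty$ in Theorem \ref{T2}(ii), we see that the factor $\sqrt{1-\mu}$ in \eqref{eps} has the correct order. We do not determine the best value of $c_m$.

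(ii) In \cite[Remark 5.1]{DDY} it is asked whether $\frac{2N}{N+2m}$ is the sharp exponent when $L_0$ has constant coefficients. Theorem \ref{T2} answers both versions of this question; see Corollary \ref{C1}.
\end{rem}

For $q>2$ a further condition on $V$ is needed, as Shen's example \cite{Sh} shows for $m=1$. The condition used in \cite{DDY} is $V\in L^{N/2m,\infty}$. We find the exact condition within the larger class of potentials satisfying
\begin{equation}\label{fb}
\int|V||f|^2\le M\|\nabla^mf\|_2^2,\qquad f\in W^{m,2}(\R^N).
\end{equation}
For such $V$ the operator $\mathcal V=H^{-m/2}VH^{-m/2}$ is bounded on $L^2$.

\begin{thm}\label{T3}
Let $L\in\A_m(\rho,\Lambda,\mu)$ and assume \eqref{fb}.

{\rm(i)} If $\frac12\le\frac1q\le\frac12+\varepsilon$, then
\begin{equation}\label{equiv}
C^{-1}\|\nabla^mf\|_q\le\|L^{1/2}f\|_q\le C\|\nabla^mf\|_q,\qquad f\in W^{m,2}(\R^N),
\end{equation}
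with $C$ depending only on $m,\rho,\Lambda,\mu,M$.

{\rm(ii)} The operator $\nabla^mL^{-1/2}$ is bounded on $L^q$ for some $q>2$ if and only if $\mathcal V$ is bounded on $L^{p_0}$ for some $p_0\in(2,\infty)$. In that case \eqref{equiv} also holds for $2\le q\le p_1$, where $p_1>2$ and $C$ depend only on $m,\rho,\Lambda,\mu,M,p_0$ and an upper bound for $\|\mathcal V\|_{p_0\to p_0}$.
\end{thm}

\begin{rem}
For $V=0$, Theorem \ref{T3} gives $\|L_0^{1/2}f\|_q\simeq\|\nabla^mf\|_q$ on a neighbourhood of $2$, uniformly in $N$. As far as we know, this is new even for $m=1$ with complex Hermitian coefficients. We claim no novelty for the bounds in the Markovian case, where $m=1$, $a$ is real and $V\ge0$.
\end{rem}

The proof has three steps.

First we conjugate $L$ by weights, as in Davies' method \cite{D95}. Our weights are small powers of Bessel potentials. Their logarithmic derivatives are not uniformly bounded, but they are form bounded with dimension-free constants. This step uses Hedberg's splitting argument \cite{He} and Rubio de Francia's iteration \cite{Ru}.

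Next we show that $L^{1/2m}$ is comparable, as a form, with the generator $\sqrt{-\Delta}+W$ of a sub-Markovian semigroup. Square function estimates then pass to $L$. The use of fractional powers for such a transfer is due to Kalton, Kunstmann and Weis \cite{KKW}.

Finally we cut off the dyadic pieces of $L^{-1/2}f$ along a sawtooth region. This is in the spirit of \cite{HM} and of the decomposition of Sobolev functions in \cite{Au}. A decomposition that exploits the locality of the gradient also underlies the dimension-free weak type estimate in \cite{OSS}.

Section 2 contains the weighted estimates and the square function estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4. Section 5 gives applications.

\section{Weighted estimates}

Dividing $L$ by $\Lambda$, we assume from now on that $\Lambda=1$, and we put $\kappa=(1-\mu)\rho\in(0,1]$. Constants $C$ depend only on $m$ and $\kappa$, and constants $C_m$ only on $m$. We write $\Q(f)=\Q(f,f)$ and $Df=(\nabla^mf,|V|^{1/2}f)$. With $B={\rm diag}(a,{\rm sgn}\,V)$, conditions \eqref{ell} and \eqref{sub} give
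\begin{equation}\label{coer}
\Q(f,g)=\int BDf\cdot\overline{Dg},\qquad \frac\kappa2\|Df\|_2^2\le\Q(f)\le\|Df\|_2^2 .
\end{equation}
A dilation conjugates $t^{2m}L$ to another operator of the same class. Hence a statement at scale $t$ needs to be proved only for $t=1$. Since $|X\otimes Y|=|X||Y|$, the Leibniz and chain rules for $\nabla^j$ produce constants that depend only on $j$.

\subsection{A class of weights}

Let $P_t=e^{-tH}$, $r=\frac{4m+2}{4m+1}$ and $r_0=\frac{1+r}2$. Define the sublinear operator
\[
\mathcal Mh=\sup_{t>0}\,(P_t|h|^{r_0})^{1/r_0}.
\]
By Stein's maximal theorem \cite{St70}, $\|\sup_tP_t|h|\|_s\le C_s\|h\|_s$ for $s>1$, with $C_s$ independent of $N$. We can therefore fix $K=K(m)\ge2$ such that $\|\mathcal Mh\|_r\le\frac K2\|h\|_r$.

\begin{defn}
$\F$ is the set of measurable functions $F$ such that $0<\inf F\le\sup F<\infty$ and $\mathcal MF\le KF$.
\end{defn}

The class $\F$ is stable under dilations and under addition of positive constants. For $0\le h\in L^r\cap L^\infty$ put $\mathcal Nh=\sum_{n\ge0}K^{-n}\mathcal M^nh$. Then
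\begin{equation}\label{RdF}
h\le\mathcal Nh,\qquad\|\mathcal Nh\|_r\le2\|h\|_r,\qquad\delta+\mathcal Nh\in\F\quad(\delta>0).
\end{equation}

\begin{lem}\label{extra}
Let $|\theta|\le1$ and $\frac1p=\frac12-\frac\theta{2r}$. Let $X,Y\ge0$ with $Y\in L^2\cap L^p$. If $\int X^2F^\theta\le\int Y^2F^\theta$ for all $F\in\F$, then $\|X\|_p\le2\|Y\|_p$.
\end{lem}

\begin{proof}
Let $\theta>0$. Take $F=\delta+\mathcal Nh$ with $\|h\|_r\le1$ and let $\delta\to0$. H\"older's inequality gives $\int X^2h^\theta\le2\|Y\|_p^2$. Now take the supremum over $h$.

Let $\theta<0$ and $Y\ne0$. Put $h_n=\min(Y,n)^{p/r}$. The functions $\mathcal Nh_n$ increase to a positive function $F_0\ge Y^{p/r}$ with $\|F_0\|_r\le2\|Y\|_p^{p/r}$. Take $F=\delta+\mathcal Nh_n$, let $n\to\infty$ and then $\delta\to0$. Since $2+\theta p/r=p$, we get $\int X^2F_0^\theta\le\|Y\|_p^p$. Hence
$\|X\|_p\le\|XF_0^{\theta/2}\|_2\|F_0\|_r^{|\theta|/2}\le2\|Y\|_p$.
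\end{proof}

For $F\in\F$ and $t>0$ we set
\[
w_t=(I+t^2H)^{-m}F,\qquad U_t=F/w_t .
\]

\begin{lem}\label{weights}
The function $w_t$ is of class $C^m$, and $\inf F\le w_t\le KF$. In particular $U_t\ge1/K$. Moreover,
\begin{align}
|\nabla^jw_t|&\le C_m\,t^{-j}U_t^{j/2m}w_t, &&1\le j\le m,\label{hed}\\
t^{2j}\int U_t^{1-j/m}|\nabla^jf|^2&\le\|(I+t^2H)^{m/2}f\|_2^2, &&0\le j\le m.\label{rel}
\end{align}
\end{lem}

\begin{proof}
Let $t=1$ and drop the subscript. We have
\[
w=\frac1{(m-1)!}\int_0^\infty s^{m-1}e^{-s}P_sF\,ds,
\]
and $P_sF\le KF$. This gives the bounds on $w$.

Let $Z$ be a standard Gaussian vector and ${\rm He}_j$ the $j$-th Hermite tensor. Then
\[
\nabla^jP_sF(x)=(2s)^{-j/2}\,\mathbb E\big[F(x+\sqrt{2s}Z)\,{\rm He}_j(Z)\big].
\]
For a real symmetric unit tensor $X$, the variable $X\cdot{\rm He}_j(Z)$ lies in the $j$-th Wiener chaos and has $L^2$ norm $\sqrt{j!}$. By Nelson's inequality \cite{Ne}, its $L^{\sigma'}$ norm is at most $(\sigma'-1)^{j/2}\sqrt{j!}$ for $\sigma'\ge2$. Take $\delta=\frac1{4m}$, $\frac1\sigma=1-\delta+\frac\delta{r_0}$, and let $\sigma'$ be the conjugate exponent. Two applications of H\"older's inequality give
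\[
|\nabla^jP_sF|\le C_ms^{-j/2}(P_sF^\sigma)^{1/\sigma}\le C_ms^{-j/2}(P_sF)^{1-\delta}F^\delta .
\]
Since $j<2m$, we may differentiate under the integral, and $w\in C^m$. Split the integral at $s=\tau$. Use $P_sF\le KF$ for $s<\tau$ and H\"older's inequality for $s>\tau$. As $j/2\delta\ge2m$,
\begin{align*}
|\nabla^jw|&\le C_mF\tau^{m-j/2}+C_mF^\delta w^{1-\delta}\Big(\int_\tau^\infty s^{m-1-j/2\delta}ds\Big)^\delta\\
&\le C_m\tau^{-j/2}\big(F\tau^m+(F\tau^m)^\delta w^{1-\delta}\big).
\end{align*}
The choice $\tau^m=w(x)/F(x)$ proves \eqref{hed}.

The operator $(I+H)^{-m}$ has a positive symmetric kernel and maps $Uw$ to $w$. Schur's test with the function $U^{1/2}w$ gives $\|U^{1/2}(I+H)^{-m}U^{1/2}\|_{2\to2}\le1$. Thus $U\le(I+H)^m$ as forms. By the L\"owner--Heinz inequality, $U^{1-j/m}\le(I+H)^{m-j}$. Applying this to the components of $\nabla^jf$ proves \eqref{rel}.
\end{proof}

\subsection{The weighted estimates for resolvents}

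Put $R_t=(I+t^{2m}L)^{-1}$ and, for a given $F\in\F$,
\[
\D_t(u)=\sum_{j=0}^mt^jU_t^{(m-j)/2m}|\nabla^ju|+t^m|V|^{1/2}|u| .
\]

\begin{pro}\label{res}
Let $F\in\F$ and $t>0$. Let $\omega\in C^m$ be bounded above and below by positive constants, and suppose that
\begin{equation}\label{adm}
|\nabla^j\omega|\le C_*t^{-j}U_t^{j/2m}\omega,\qquad1\le j\le m.
\end{equation}
There is $c=c(m,C_*)\in(0,\frac12]$ such that the following holds for $|\theta|\le\theta_0:=c\sqrt\kappa$. Let $|\zeta|=1$, $|\arg\zeta|\le3\pi/4$ and $g,G\in L^2$. If $u\in D(\Q)$ is the weak solution of $(\zeta+t^{2m}L)u=g+t^mD^*G$, then
\[
\int\omega^\theta\D_t(u)^2\le C(m,\kappa,C_*)\int\omega^\theta\big(U_t^{-1}|g|^2+|G|^2\big).
\]
\end{pro}

\begin{proof}
Let $t=1$. In this proof all constants may also depend on $C_*$. For $f\in D(\Q)$ put $E=\Q(f)+\|f\|_2^2$, so that $\|(I+H)^{m/2}f\|_2^2\le C_mE/\kappa$. By \eqref{adm}, for complex $|z|\le1$ and $j\le m$,
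\begin{equation}\label{leib}
|\omega^z\nabla^j(\omega^{-z}f)|\le C_m\sum_{i\le j}U^{(j-i)/2m}|\nabla^if| .
\end{equation}
The function
\[
h(z)=\Q(\omega^{-z}f,\omega^{\bar z}f)
\]
is a polynomial in $z$, and the potential contributes only to its constant term. By \eqref{leib} and \eqref{rel}, $|h(z)-h(0)|\le C_mE/\kappa$ for $|z|\le1$. Schwarz's lemma gives
\[
|h(z)-h(0)-h'(0)z|\le C_m|z|^2E/\kappa,\qquad|z|\le1 .
\]
For real $y$ we have $h(iy)=\Q(\omega^{-iy}f)\ge0$. Hence $ih'(0)$ is real, and the choice $y=\pm\sqrt\kappa$ gives $\sqrt\kappa\,|h'(0)|\le C_mE$. If $c$ is small enough, it follows that $|h(\theta/2)-\Q(f)|\le E/6$. Also $|\Q(f)+\zeta\|f\|_2^2|\ge E\cos\frac{3\pi}8\ge E/3$. Therefore
\[
E\le6\,\big|h(\theta/2)+\zeta\|f\|_2^2\big| .
\]
Now take $f=\omega^{\theta/2}u$ and test the equation with $\omega^{\theta/2}f\in D(\Q)$. By \eqref{leib}, \eqref{rel} and \eqref{coer},
\[
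E\le6\big|\langle g,\omega^{\theta/2}f\rangle+\langle G,D(\omega^{\theta/2}f)\rangle\big|
\le CE^{1/2}\big(\|\omega^{\theta/2}U^{-1/2}g\|_2+\|\omega^{\theta/2}G\|_2\big).
\]
The same three inequalities give $\int\omega^\theta\D_1(u)^2\le CE$. This proves the proposition.
\end{proof}

We shall apply Proposition \ref{res} to $w_t$ and to the weights \eqref{omega} below. In both cases \eqref{adm} holds with a constant depending only on $m$. We fix $C_*$ to be the larger of the two constants and define
\[
\varepsilon=\theta_0/8 .
\]
This number has the form \eqref{eps}. If $|\frac1p-\frac12|\le\varepsilon$, then the exponent $\theta$ in Lemma \ref{extra} satisfies $|\theta|\le\theta_0/2$.

Since $U_t\ge1/K$, we have $w_t^\theta U_t^{-1}\le CF^\theta$ and $F^\theta\le Cw_t^\theta U_t$ for $|\theta|\le1$. Taking $\omega=w_t$ and $G=0$, we obtain for $|\theta|\le\theta_0$
\begin{gather}
\int w_t^\theta\,\D_t(R_tg)^2\le C\int F^\theta|g|^2,\label{gain}\\
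\|(z+L)^{-1}\|_{L^2(F^\theta)\to L^2(F^\theta)}\le C/|z|,\qquad|\arg z|\le3\pi/4.\label{sect}
\end{gather}

\subsection{The square function estimates}

For $f\in L^2$ put
\[
\K_t(f)=\langle(I-R_t)f,f\rangle=\min_{v\in D(\Q)}\big(\|f-v\|_2^2+t^{2m}\Q(v)\big),
\quad
\J_t(f)=\langle\min(1,t^2H)f,f\rangle .
\]
For vector-valued $f$ we add these quantities over the components. We fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[\sqrt2,\infty)$.

\begin{lem}\label{ideal}
There is $C_1=C_1(m,\kappa)$ with the following property. If $f\in L^2(\R^N;\mathbb C^n)$, $g\in L^2(\R^N;\mathbb C^{n'})$ and $|f|\le|g|$ a.e., then
\[
\K_t(f)\le C_1\big(\K_t(g)+\J_t(g)+\J_t(f)\big).
\]
\end{lem}

\begin{proof}
Let $t=1$ and $\delta^2=\K_1(g)+\J_1(g)+\J_1(f)$. Let $f_0$ and $g_0$ be obtained by restricting the Fourier transforms of $f$ and $g$ to $|\xi|\le1$, and put $h=(f_0,g_0)$. Then $\|f-f_0\|_2\le\delta$ and $\|g-g_0\|_2\le\delta$. If $h=0$, then $\K_1(f)\le\|f\|_2^2\le\delta^2$. So assume $h\ne0$.

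Consider the smooth Hilbert space valued function $b=(2^{-j}\nabla^jh)_{j\ge1}$. It vanishes nowhere, because $h$ is real analytic and not constant. By Plancherel's theorem and by the definition of $b$,
\[
\|b\|_2\le\delta,\qquad|\nabla^ih|\le2^i|b|,\qquad|\nabla^ib|\le2^i|b|\qquad(i\ge1).
\]
Put $\Gamma=(|g_0|^2+|b|^2)^{1/2}$ and define the $n\times n'$ matrix
\[
\Xi=\chi\Big(\frac{|f_0|^2}{4\Gamma^2}\Big)\frac{f_0\,g_0^*}{\Gamma^2}.
\]
We have $|f_0|\le3\Gamma$ on the support of the first factor, so $|\Xi|\le3$. As a function of $(f_0,g_0,b)$, the matrix $\Xi$ is homogeneous of degree zero, and it is built from bilinear maps of norm one and fixed scalar functions. Its $i$-th differential therefore has norm at most $C_i\Gamma^{-i}$, whatever the dimensions. The chain rule gives
\begin{equation}\label{Xi}
|\nabla^j\Xi|\le C_m|b|/\Gamma\le C_m,\qquad1\le j\le m.
\end{equation}
Where $|f_0|\le2\Gamma$, we have $|f_0-\Xi g_0|=|f_0||b|^2/\Gamma^2\le2|b|$. Elsewhere $|f_0|>2|g_0|$, and the hypothesis $|f|\le|g|$ gives
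\[
|f_0-\Xi g_0|\le|f_0|\le2(|f_0|-|g_0|)\le2|f-f_0|+2|g-g_0| .
\]
Thus $\|f-\Xi g_0\|_2\le C\delta$.

Let $v$ be the minimizer for $\K_1(g)$. Then $\|v-g_0\|_2\le2\delta$, so $\|f-\Xi v\|_2\le C\delta$. Also $\|Dv\|_2\le C\delta$ by \eqref{coer}. For $1\le i\le m$,
\[
\|\nabla^iv\|_2^2\le\|\nabla^mv\|_2^2+\J_1(v)\le C\delta^2,
\]
and \eqref{Xi} gives $|\nabla^m\Xi||v|\le C_m(|v-g_0|+|b|)$. By the Leibniz rule, the components of $\Xi v$ belong to $D(\Q)$ and $\|D(\Xi v)\|_2\le C\delta$. Using $\Xi v$ as a competitor for $\K_1(f)$ proves the lemma.
\end{proof}

\begin{thm}\label{markov}
There is a measurable function $W\ge0$ such that, for all $f\in L^2$,
\[
C^{-1}\|L^{1/4m}f\|_2^2\le\|H^{1/4}f\|_2^2+\int W|f|^2\le C\|L^{1/4m}f\|_2^2 .
\]
Here a form is given the value $+\infty$ outside its domain.
\end{thm}

\begin{proof}
Fix $t>0$. For real $\phi\in L^1$ put
\[
\pi(\phi)=\inf\big\{C_1\big(\K_t(g)+\J_t(g)+\J_t(f)\big)-\K_t(f):\ \phi+|f|^2\le|g|^2\big\},
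\]
where $f$ and $g$ range over $L^2$ functions with any finite number of components. Concatenation of vectors shows that $\pi$ is subadditive, and $\pi$ is positively homogeneous. The choice $f=0$, $g=\phi_+^{1/2}$ gives $\pi(\phi)\le2C_1\|\phi_+\|_1$. Lemma \ref{ideal} gives $\pi(0)=0$, and hence $\pi(\phi)\ge-\pi(-\phi)>-\infty$.

By the Hahn--Banach theorem there is a linear functional dominated by $\pi$. It is given by a function $\gamma_t$ with $0\le\gamma_t\le2C_1$. Evaluating it at $\pm|f|^2$, we find
\[
\K_t(f)-C_1\J_t(f)\le\int\gamma_t|f|^2\le C_1\big(\K_t(f)+\J_t(f)\big).
\]
Set $W=\sum_{l\in\mathbb Z}2^l\gamma_{2^{-l}}$. By the spectral theorem,
\[
\sum_l2^l\K_{2^{-l}}(f)\simeq\|L^{1/4m}f\|_2^2,\qquad\sum_l2^l\J_{2^{-l}}(f)\simeq\|H^{1/4}f\|_2^2,
\]
with constants depending only on $m$. Finally, $\|H^{1/4}f\|_2\le C\|L^{1/4m}f\|_2$ by \eqref{coer} and the L\"owner--Heinz inequality. Summing over $t=2^{-l}$ gives the theorem.
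\end{proof}

Put $\varphi_t=R_t(I-R_t)$ and $\G_Lf=\big(\int_0^\infty|\varphi_tf|^2\frac{dt}t\big)^{1/2}$.

\begin{thm}\label{square}
If $|\frac1p-\frac12|\le\varepsilon$, then $\|\G_Lf\|_p\le C\|f\|_p$ for $f\in L^2\cap L^p$.
\end{thm}

\begin{proof}
Let $S$ be the form sum $H^{1/2}+W$. It is injective, and it is densely defined by Theorem \ref{markov}. The Trotter formula gives $|e^{-sS}f|\le e^{-s\sqrt H}|f|$. Thus $e^{-sS}$ is a contraction on every $L^p$. The operator $e^{-s\sqrt H}$ is an average of the $P_\tau$, and for $0\le\theta\le1$,
\[
\int F^\theta|P_\tau f|^2\le\int P_\tau(F^\theta)|f|^2\le K\int F^\theta|f|^2 .
\]
By duality, $e^{-sS}$ is uniformly bounded on $L^2(F^\theta)$ for all $|\theta|\le1$ and $F\in\F$.

Let $\psi(z)=(1-e^{-z})e^{-z/2}$ and $\tilde\psi(z)=(2+e^{-z})\psi(z)$. Then $\psi\tilde\psi(z)=(1-e^{-2z})^2-(1-e^{-z})^2$, so
\[
f=\sum_{k\in\mathbb Z}\psi(2^{-k}S)f_k,\qquad f_k=\tilde\psi(2^{-k}S)f .
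\]
We use Cowling's theorem \cite{Co}: an injective generator of a symmetric contraction semigroup has a bounded holomorphic calculus on $L^p$ in each sector $|\arg z|<\nu$ with $\nu>\pi|\frac1p-\frac12|$, and the bound depends only on $p$ and $\nu$. Apply it with $\nu=\pi/3$ and $p=\frac43,4$ to the functions $\sum_k\pm\tilde\psi(2^{-k}z)$. Interpolation and Khintchine's inequality give
\begin{equation}\label{LP}
\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p,\qquad\tfrac43\le p\le4 .
\end{equation}

By Theorem \ref{markov},
\begin{align*}
\|\varphi_t\psi(2^{-k}S)\|_{2\to2}&\le C\|\varphi_tL^{-1/4m}\|\,\|S^{1/2}\psi(2^{-k}S)\|\le C(2^kt)^{1/2},\\
\|\psi(2^{-k}S)\varphi_t\|_{2\to2}&\le C\|\psi(2^{-k}S)S^{-1/2}\|\,\|L^{1/4m}\varphi_t\|\le C(2^kt)^{-1/2}.
\end{align*}
These two operators are adjoint to each other. By \eqref{sect} they are also uniformly bounded on $L^2(F^{\pm\theta_0})$. Interpolating between weighted $L^2$ spaces, we get for $|\theta|\le\theta_0/2$
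\[
\|\varphi_t\psi(2^{-k}S)\|_{L^2(F^\theta)\to L^2(F^\theta)}\le C\min\{2^kt,(2^kt)^{-1}\}^{1/4}.
\]
Schur's lemma yields $\int F^\theta(\G_Lf)^2\le C\int F^\theta\sum_k|f_k|^2$. Lemma \ref{extra} and \eqref{LP} complete the proof.
\end{proof}

\section{The Riesz transform for $q\le2$}

\subsection{The dimension-free $L^q$ boundedness}

The next proposition bounds the Riesz transform by the square function.

\begin{pro}\label{saw}
Let $F\in\F$, $0<\theta\le\theta_0$, $t>0$ and $t_l=2^{-l}t$. Let $g_l\in L^2$ for $l$ in a finite interval $\mathcal I\subset\mathbb Z$. Put $u_l=t_l^mR_{t_l}^2g_l$ and $u=\sum_lu_l$. Then
\[
\int F^{-\theta}|Du|^2\le C\sum_l\int F^{-\theta}|g_l|^2 .
\]
\end{pro}

\begin{proof}
We write $w_l,U_l,R_l,\D_l$ for the objects at scale $t_l$. Put $Z_l=\D_l(R_lg_l)+\D_l(R_l^2g_l)$. By \eqref{gain} and \eqref{sect},
\begin{equation}\label{Z}
\int w_l^{-\theta}Z_l^2\le C\int F^{-\theta}|g_l|^2 .
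\end{equation}
Since $U_l\ge1/K$ and $t_l^mLu_l=R_lg_l-R_l^2g_l$, we also have
\begin{equation}\label{uLu}
|u_l|\le Ct_l^mZ_l,\qquad|Lu_l|\le Ct_l^{-m}Z_l .
\end{equation}

Step 1. We construct cutoff functions. Fix $\lambda>0$. For $k\le l$ in $\mathcal I$ put
\[
y_{kl}=2^{(l-k)/2}\Big(\frac{w_k}\lambda-1\Big),\qquad
\eta_l=\prod_{k\le l}\chi(y_{kl}),\qquad
O_l=\Big\{\max_{k\le l}y_{kl}<\sqrt2\Big\}.
\]
The set $O_l$ is open. The function $\eta_l$ and its derivatives up to order $m$ vanish outside $O_l$, and $w_k<3\lambda$ on $O_l$ for all $k\le l$. If $j\le k<l$, then $y_{jk}=2^{-(l-k)/2}y_{jl}<1$ on $O_l$. Hence
\begin{equation}\label{nest}
O_l\subset O_k\quad\text{and}\quad\eta_k=1\ \text{on }O_l\qquad(k<l).
\end{equation}

At a point of $O_l$ where some derivative of $\chi(y_{kl})$ is nonzero, we have $\lambda<w_k<3\lambda$ and $w_l<3\lambda$. Thus $U_k\le3U_l$ there, and \eqref{hed} gives
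\[
|\nabla^jy_{kl}|\le C2^{(l-k)/2}t_k^{-j}U_k^{j/2m}\le C2^{-(l-k)/2}t_l^{-j}U_l^{j/2m},\qquad1\le j\le m.
\]
By the chain rule, the last bound also holds for $\nabla^j[\chi(y_{kl})]$ on $O_l$. It is summable in $k$, so the Leibniz rule gives $|\nabla^j\eta_l|\le Ct_l^{-j}U_l^{j/2m}$. Therefore $v_l=\eta_lu_l$ belongs to $D(\Q)$ and
\begin{equation}\label{Dv}
|Dv_l|\le CZ_l\mathbf 1_{O_l}.
\end{equation}

Step 2. We estimate the energy of $v=\sum_lv_l$. Let $k<l$. By \eqref{coer} and \eqref{nest},
\[
\Q(v_k,v_l)=\Q(u_k,v_l)=\langle Lu_k,v_l\rangle .
\]
Together with \eqref{uLu} this gives
\[
|\Q(v_k,v_l)|\le C2^{-m|l-k|}\|Z_k\|_{L^2(O_k)}\|Z_l\|_{L^2(O_l)}.
\]
The same inequality holds for $k>l$ because $\Q$ is Hermitian, and for $k=l$ by \eqref{Dv}. Summing over $k$ and $l$, we get
\begin{equation}\label{good}
\|Dv\|_2^2\le C\Q(v)\le C\sum_l\int_{\{w_l<3\lambda\}}Z_l^2 .
\end{equation}

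Step 3. Where $KF\le\lambda$, all $y_{kl}\le0$, and so $Dv=Du$. Hence
\[
\int_{\{KF\le\lambda\}}|Du|^2\le C\sum_l\int_{\{w_l<3\lambda\}}Z_l^2 .
\]
Multiply by $\theta\lambda^{-\theta-1}$, integrate over $\lambda>0$ and apply \eqref{Z}.
\end{proof}

\noindent{\bf\emph{The proof of Theorem \ref{T1}:}}
(i) The case $q=2$ is \eqref{coer}. Let $q<2$ and $f\in L^2\cap L^q$. For a suitable constant $b_m>0$, the functions
\begin{equation}\label{cald}
u^{(n)}=b_m\int_{2^{-n}}^{2^{n+1}}t^mR_t^2\varphi_tf\,\frac{dt}t
=b_m\int_1^2\sum_{|l|\le n}t_l^mR_{t_l}^2\varphi_{t_l}f\,\frac{dt}t
\end{equation}
satisfy $L^{1/2}u^{(n)}\to f$ in $L^2$, by the spectral theorem. Thus $Du^{(n)}\to DL^{-1/2}f$ in $L^2$. Proposition \ref{saw} and the Cauchy--Schwarz inequality in $t$ give
\[
\int F^{-\theta}|DL^{-1/2}f|^2\le C\int F^{-\theta}(\G_Lf)^2,\qquad F\in\F,\ \ 0<\theta\le\theta_0 .
\]
By Lemma \ref{extra} and Theorem \ref{square}, $\|DL^{-1/2}f\|_q\le C\|\G_Lf\|_q\le C\|f\|_q$.

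(ii) Let $\|\Phi\|_\infty\le1$. Write $\Phi(L)\varphi_t$ as a Cauchy integral over the rays $\arg z=\pm\pi/4$. By \eqref{sect}, this operator is uniformly bounded on $L^2(F^\theta)$ for $|\theta|\le\theta_0$. Lemma \ref{extra} shows that $X=(\int_0^\infty|\Phi(L)\varphi_t^2f|^2\frac{dt}t)^{1/2}$ satisfies $\|X\|_p\le C\|\G_Lf\|_p$. Since $\int_0^\infty\varphi_t^3\frac{dt}t$ is a positive multiple of the identity, Theorem \ref{square} gives
\[
|\langle\Phi(L)f,g\rangle|\le C\int X\,\G_Lg\le C\|f\|_p\|g\|_{p'}
\]
for $f\in L^2\cap L^p$ and $g\in L^2\cap L^{p'}$.\qed

\subsection{The critical exponent and sharpness}

\noindent{\bf\emph{The proof of Theorem \ref{T2}:}}
In this proof the constants may depend on $N$.

(i) Let $0\le\theta\le\theta_0$, $u=R_1g$ and $f=w_1^{\theta/2}u$. By \eqref{hed} and \eqref{gain},
\[
\|U_1^{1/2}f\|_2+\|\nabla^mf\|_2\le C\|F^{\theta/2}g\|_2 .
\]
Now $F^{\theta/2}|u|=(U_1^{1/2}|f|)^\theta|f|^{1-\theta}$. The H\"older and Sobolev inequalities therefore give
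\[
\|F^{\theta/2}u\|_s\le C\|F^{\theta/2}g\|_2,\qquad\frac1s=\frac12-(1-\theta)\frac mN .
\]
Take $F=\delta+\mathcal Nh$ as in \eqref{RdF}, let $\delta\to0$, and take the supremum over $\|h\|_r\le1$. For $g\in L^2\cap L^p$ we obtain
\[
\|R_1g\|_{\tilde p}\le C\|g\|_p,\qquad\frac1p=\frac12-\frac\theta{2r},\qquad\frac1{\tilde p}=\frac1p-(1-\theta)\frac mN>0 .
\]
Each application lowers the reciprocal exponent by at least $m/2N$. Starting from $\theta=0$ and interpolating with $L^2$ when necessary, we find that some power of $R_1$ maps $L^2$ into $L^{\tilde p}$, where $\tilde p$ corresponds to $\theta=\theta_0$. So does $e^{-L}$, with a bound that is uniform over the class. By dilation and duality,
\begin{equation}\label{hyp}
\|e^{-tL}\|_{q_0\to2}\le Ct^{-\frac N{2m}(\frac1{q_0}-\frac12)},\qquad
\frac1{q_0}=\frac12+\frac mN+\frac{\theta_0}2\Big(\frac1r-\frac{2m}N\Big).
\end{equation}
By \cite[Propositions 2.1(ii) and 3.1(i)]{DDY}, the estimate \eqref{hyp} for all $t>0$ implies that $\nabla^mL^{-1/2}$ is bounded on $L^q$ for $q_0<q\le2$. Finally, $N\ge2m+1$ gives $1-\frac1r=\frac1{4m+2}\le\frac12(1-\frac{2m}N)$. Hence the last term in \eqref{hyp} is at least $\varepsilon(1-\frac{2m}N)$.

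(ii) Put $a_j=\frac N2-m+2j$ and $\gamma_{m,N}=\prod_{j=0}^{m-1}a_j^2$. Rellich's inequality states that $\gamma_{m,N}\int|x|^{-2m}|f|^2\le\|\nabla^mf\|_2^2$; see \cite{Her}. Hence
\[
L=H^m-\mu\gamma_{m,N}|x|^{-2m}\in\A_m(1,1,\mu).
\]
Define $s\in(0,a_0)$ by $\prod_j(1-s^2/a_j^2)=\mu$, and put $\alpha=a_0-s$. Then $s\le a_0\sqrt{1-\mu}$. Since $\alpha+2m<N$, we have in the sense of distributions
\[
H^m|x|^{-\alpha}=\prod_j(a_j^2-s^2)\,|x|^{-\alpha-2m}=\mu\gamma_{m,N}|x|^{-\alpha-2m}.
\]
Thus $u=\chi(|x|)|x|^{-\alpha}$ belongs to $W^{m,2}$ and $Lu=g\in C_c^\infty$.

Suppose that the Riesz transform is bounded for an exponent in the range stated in (ii). By interpolation it is bounded on $L^{q_1}$ and $L^{q_2}$, where
\[
\frac1{q_1}=\frac12+\frac{m+s}N=1-\frac\alpha N,\qquad\frac1{q_2}=\frac1{q_1}-\frac mN .
\]
Put $\frac1{q_3}=\frac1{q_2}-\frac mN$. Since $N>2m$, we have $C_c^\infty\subset D(L^{-1/2})$. Sobolev's inequality gives $\|L^{-1/2}\phi\|_{q_{i+1}}\le C\|\phi\|_{q_i}$ for $i=1,2$ and $\phi\in C_c^\infty$. The case $i=2$ and duality show that $L^{-1/2}g\in L^{q_2'}$. The case $i=1$ then gives
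\[
|\langle u,\phi\rangle|=|\langle L^{-1/2}g,L^{-1/2}\phi\rangle|\le C\|\phi\|_{q_1}.
\]
Hence $u\in L^{N/\alpha}$, which is false.\qed

\section{The Riesz transform for $q>2$}

In this section we assume \eqref{fb}, and constants may also depend on $M$. Then $D(\Q)=W^{m,2}$, and $T=L^{1/2}H^{-m/2}$ extends to a bounded invertible operator on $L^2$. Let $\mathcal R=\nabla^mH^{-m/2}$, so that $\mathcal R^*\mathcal R=I$. Iterating the Hilbert space valued form of Stein's theorem \cite{St83}, we see that $\|\mathcal R\|_{p\to p}$ is bounded in terms of $m$ and $p\in(1,\infty)$ only.

\subsection{The reverse inequality}

Put $\Theta_t=t^mLR_t=t^{-m}(I-R_t)$.

\begin{pro}\label{rev}
Let $F$, $t_l$ and $(g_k)_{k\in\mathcal I}$ be as in Proposition \ref{saw}. Put $u_k=t_k^m(I+t_k^{2m}H^m)^{-2}g_k$ and $u=\sum_ku_k$. Then, for $0<\theta\le\theta_0/2$,
\[
\int_0^\infty\!\!\int F^{-\theta}|\Theta_su|^2\,dx\,\frac{ds}s\le C\sum_k\int F^{-\theta}|g_k|^2 .
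\]
\end{pro}

\begin{proof}
Fix $\lambda>0$. Put $A_k^2=\int F^{-\theta_0}|g_k|^2$ and $\Omega=\{2KF\le\lambda\}$. Carry out the proof of Proposition \ref{saw} for the operator $H^m\in\A_m(1,1,0)$, and let $Z_k,v_k,v$ be the resulting functions. By the spectral theorem, \eqref{fb}, \eqref{good} and \eqref{Z},
\begin{equation}\label{r1}
\sum_{l\in\mathbb Z}\|\Theta_{t_l}v\|_2^2\le C\Q(v)\le C\|\nabla^mv\|_2^2\le C\lambda^{\theta_0}\sum_kA_k^2 .
\end{equation}
It remains to treat $b_k=u_k-v_k$. If $l<k$, then \eqref{sect} for $L$ and $H^m$, together with $|b_k|\le|u_k|$, gives
\begin{equation}\label{r2}
\|\Theta_{t_l}b_k\|_{L^2(\Omega)}\le C\lambda^{\theta_0/2}t_l^{-m}\|u_k\|_{L^2(F^{-\theta_0})}\le C\lambda^{\theta_0/2}2^{-m(k-l)}A_k .
\end{equation}

Let $l\ge k$. We have $|\nabla^mb_k|\le CZ_k$ by \eqref{Dv}. Also, \eqref{fb} and \eqref{hed} give
\[
\int w_k^{-\theta_0}|V||u_k|^2\le M\|\nabla^m(w_k^{-\theta_0/2}u_k)\|_2^2\le C\int w_k^{-\theta_0}Z_k^2 .
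\]
Hence $\int w_k^{-\theta_0}|Db_k|^2\le CA_k^2$. Fix a smooth function $\beta\ge0$ with $\beta(y)=0$ for $y\le\frac12$ and $\beta(y)=y$ for $y\ge1$. Define
\begin{equation}\label{omega}
\omega_l=\lambda+w_l+\lambda\sum_{j\in\mathcal I,\ j\le l}2^{(l-j)/2}\beta(w_j/\lambda).
\end{equation}
Every $w_j$ occurring here is at most $\omega_l$. By \eqref{hed}, for $1\le i\le m$,
\[
|\nabla^i[\lambda\beta(w_j/\lambda)]|\le C_mt_j^{-i}w_j^{1-i/2m}F^{i/2m}\le C_m2^{j-l}t_l^{-i}\omega_l^{1-i/2m}F^{i/2m}.
\]
Since $F/\omega_l\le U_l$, the weight $\omega_l$ satisfies \eqref{adm} at scale $t_l$, with a constant depending only on $m$.

On $\Omega$ we have $\omega_l\le2\lambda$. Where $Db_k\ne0$, some $j\le k$ has $w_j>\lambda$, and hence $\omega_l\ge2^{(l-k)/2}\max(\lambda,w_k)$. The function $\Theta_{t_l}b_k$ solves $(I+t_l^{2m}L)\Theta_{t_l}b_k=t_l^mD^*BDb_k$. Proposition \ref{res} therefore gives
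\begin{equation}\label{r3}
\|\Theta_{t_l}b_k\|_{L^2(\Omega)}^2\le C\lambda^{\theta_0}\int\omega_l^{-\theta_0}|Db_k|^2\le C\lambda^{\theta_0}2^{-\theta_0(l-k)/2}A_k^2 .
\end{equation}

Put $X^2=\sum_l|\Theta_{t_l}u|^2$ and $Y^2=\sum_k|g_k|^2$. By \eqref{r1}, \eqref{r2}, \eqref{r3} and Young's inequality for sequences,
\[
\int_{\{2KF\le\lambda\}}X^2\le C\lambda^{\theta_0}\int F^{-\theta_0}Y^2 .
\]
This holds for all $F\in\F$ and $\lambda>0$. Replacing the pair $(F,\lambda)$ by $(F+\lambda,4K\lambda)$, we get
\[
\int_{\{F\le\lambda\}}X^2\le C\int\min(1,\lambda/F)^{\theta_0}Y^2 .
\]
Integration against $\theta\lambda^{-\theta-1}d\lambda$ gives $\int F^{-\theta}X^2\le C\int F^{-\theta}Y^2$. Finally, for $t_l\le s\le2t_l$,
\[
\Theta_s=\big((s/t_l)^mR_s+(t_l/s)^m(I-R_s)\big)\Theta_{t_l},
\]
and the first factor is uniformly bounded on $L^2(F^{-\theta})$ by \eqref{sect}.
\end{proof}

\subsection{The condition on the potential}

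We need the following elementary case of Sneiberg's theorem \cite{Sn}.

\begin{lem}\label{sn}
Let $A$ be self-adjoint on $L^2$ with $b^{-1}\le A\le b$. Suppose that $\|A\|_{p_0\to p_0}\le b$ for some $p_0>2$. Then $\|A^{-1}\|_{p\to p}\le2b$ for $2\le p\le p_1$, where $p_1>2$ depends only on $b$ and $p_0$.
\end{lem}

\begin{proof}
The norm of $I-A/b$ is at most $1-b^{-2}$ on $L^2$ and at most $2$ on $L^{p_0}$. By interpolation it is at most $1-b^{-2}/2$ on $L^p$ for $p$ close to $2$. Now sum the Neumann series.
\end{proof}

\noindent{\bf\emph{The proof of Theorem \ref{T3}:}}
(i) By Theorem \ref{T1}, $T^{-1}=\mathcal R^*\nabla^mL^{-1/2}$ is bounded on $L^q$. We must show that $T$ is bounded on $L^q$ too. Let $q<2$ and $f\in L^2\cap L^q$, and let $u^{(n)}$ be the functions \eqref{cald} for the operator $H^m$. Proposition \ref{rev}, Lemma \ref{extra} and Theorem \ref{square} give
\[
\Big\|\Big(\int_0^\infty|\Theta_su^{(n)}|^2\frac{ds}s\Big)^{1/2}\Big\|_q\le C\|\G_{H^m}f\|_q\le C\|f\|_q .
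\]
By the spectral theorem, $\langle L^{1/2}u^{(n)},g\rangle$ is a constant multiple of $\int_0^\infty\langle\Theta_su^{(n)},\varphi_sg\rangle\frac{ds}s$. Theorem \ref{square} with $p=q'$ now gives $\|L^{1/2}u^{(n)}\|_q\le C\|f\|_q$. Since $L^{1/2}u^{(n)}\to Tf$ in $L^2$, assertion (i) follows.

(ii) By (i) and duality, $T^*$ and $(T^{-1})^*$ are bounded on $L^p$ for $p\ge2$ close to $2$. Moreover,
\[
T^*T=\mathcal R^*a\mathcal R+\mathcal V,
\]
and the first summand is bounded on every $L^p$ with $1<p<\infty$.

Suppose that $\mathcal V$ is bounded on $L^{p_0}$. Lemma \ref{sn} applies to $T^*T$. Hence
\[
T^{-1}=(T^*T)^{-1}T^*\qquad\text{and}\qquad T=(T^{-1})^*(T^*T)
\]
are bounded on $L^p$ for $2\le p\le p_1$, with the stated dependence of the constants. This gives \eqref{equiv}, and the boundedness of $\nabla^mL^{-1/2}=\mathcal RT^{-1}$.

Conversely, suppose that the Riesz transform is bounded for some exponent larger than $2$. Then $(T^*T)^{-1}=T^{-1}(T^{-1})^*$ is bounded on some $L^p$ with $p>2$. By Lemma \ref{sn}, $T^*T$ is bounded on some $L^{p_0}$ with $p_0>2$, and so is $\mathcal V$.\qed

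\section{Applications}

As in \cite{DDY}, let $\mathscr B_m(\rho,\Lambda,\mu)$ consist of the operators in $\A_m(\rho,\Lambda,\mu)$ whose principal part has real constant coefficients. Let $\mathscr B_m$ be the union of these classes.

\begin{cor}\label{C1}
Let $N>2m\ge4$. The lower exponent $\frac{2N}{N+2m}$ is not sharp for any class $\mathscr B_m(\rho,\Lambda,\mu)$. It is sharp for $\mathscr B_m$: for every $1<q<\frac{2N}{N+2m}$ there is $L\in\mathscr B_m$ whose Riesz transform is unbounded on $L^q$.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{T2}(i). The second follows from Theorem \ref{T2}(ii) with $\mu$ close to $1$.
\end{proof}

If $N>2m$ and $V\in L^{N/2m,\infty}$, the H\"older and Sobolev inequalities in Lorentz spaces show that $|V|^{1/2}H^{-m/2}$ is bounded on $L^p$ for $1<p<N/m$. Thus Theorem \ref{T3} covers the potentials of \cite[Theorem 1.2]{DDY}. For potentials of Hardy type, all constants are uniform in the dimension.

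\begin{cor}
Let $N>2m$, $0\le\mu<1$ and $L=(-\Delta)^m+V$, where $V$ is real and $|V|\le\mu\gamma_{m,N}|x|^{-2m}$. There are $\delta>0$ and $C$, depending only on $m$ and $\mu$, such that \eqref{equiv} holds for $|\frac1q-\frac12|\le\delta$.
\end{cor}

\begin{proof}
By Rellich's inequality, $L\in\A_m(1,1,\mu)$ and \eqref{fb} holds with $M=1$. Herbst \cite{Her} proved that, for $1<p<N/m$,
\[
\||x|^{-m}H^{-m/2}\|_{p\to p}=2^{-m}\,\frac{\Gamma(\frac N{2p}-\frac m2)\,\Gamma(\frac N{2p'})}{\Gamma(\frac N{2p})\,\Gamma(\frac N{2p'}+\frac m2)} .
\]
Let $p_0=2+\frac1{2m}$. For $p\in\{p_0,p_0'\}$ and all $N\ge2m+1$, the right-hand side is at most $C_mN^{-m}$. Since $\gamma_{m,N}\le N^{2m}$, we get $\|\mathcal V\|_{p_0\to p_0}\le C_m$. Now apply Theorem \ref{T3}.
\end{proof}

\end{document}
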